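\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Harmonic coordinates for rough metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether continuous and bounded measurable metrics in dimension $n\geq 3$ have local coordinates that are harmonic, or $p$-harmonic, when the coordinate map is only required to be a homeomorphism. We construct a scalar conductivity taking two values for which no $n$ solutions form a coordinate system on any open set. For $p\neq 2$ we construct a continuous metric of class $W^{1,n}$ with the same property for $p$-harmonic functions. In both settings this behaviour is generic. In contrast, every continuous metric, and every metric of vanishing mean oscillation, has bi-H\"older harmonic coordinates near every point.
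\end{abstract}
\maketitle

\section{Introduction}
Harmonic coordinates have been a basic tool for metrics of low regularity since the work of DeTurck and Kazdan \cite{DK}. Liimatainen and Salo \cite{LS} introduced $p$-harmonic coordinates, which are conformally invariant when $p$ equals the dimension. Julin, Liimatainen and Salo \cite{JLS} proved that these exist for all $1<p<\infty$ whenever the metric is H\"older continuous. In dimension two, harmonic coordinates exist for every bounded measurable metric, see Alessandrini and Nesi \cite{AN}. These results leave the following question open.

\begin{qn}\label{qn:main}
Let $n\geq 3$ and $1<p<\infty$. Does every continuous metric in dimension $n$ admit a $p$-harmonic chart? Does every bounded measurable metric?
\end{qn}

Here a \emph{$p$-harmonic chart} is an injective map from a non-empty open set to $\R^n$ whose components are $p$-harmonic. Such a map is a homeomorphism onto an open set. We do not ask for differentiability, since solutions of equations with continuous coefficients need not even be Lipschitz \cite{JMV}.

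We answer Question \ref{qn:main} in all cases. The measurable case fails already for a mixture of two isotropic conductors.

\begin{thm}\label{thm:two-phase}
For each $n\geq 3$ there is $K_0>1$ such that for every $K\geq K_0$ there is a measurable function $\sigma:\R^n\to\{1,K\}$ with the following property. If $U\subseteq\R^n$ is open and non-empty, and the components of $F:U\to\R^n$ solve $\dv(\sigma\nabla u)=0$, then
\begin{enumerate}
\item $F$ is not injective, and
\item $\det DF$ either vanishes almost everywhere, or takes both signs on sets of positive measure.
\end{enumerate}
Such $\sigma$ form a residual subset of $L^1_{\mathrm{loc}}(\R^n,\{1,K\})$.
\end{thm}

It was known that \emph{particular} solutions can degenerate when $n\geq 3$. Laugesen \cite{Lau} found homeomorphisms of the sphere with non-injective harmonic extension. Ancona \cite{Anc} found critical points of solutions with periodic gradient, and Briane, Milton and Nesi \cite{BMN} found a periodic two-phase conductor for which the determinant of the corrector changes sign. Capdeboscq \cite{Cap} deduced that no boundary data keep the Jacobian positive for all conductivities; see also \cite{ABD} and the discussion in \cite{AN2}. In these results the boundary data, or the behaviour at infinity, are prescribed, and other solutions may still provide coordinates. In Theorem \ref{thm:two-phase} a single conductivity excludes all solutions on all open sets.

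For $p\neq 2$ the same failure occurs for continuous metrics.

\begin{thm}\label{thm:nonlinear}
Let $n\geq 3$ and $1<p<\infty$, with $p\neq 2$. There is a continuous metric $g\in W^{1,n}_{\mathrm{loc}}$ on $\R^n$ such that every map $F:U\to\R^n$ with $p$-harmonic components, defined on a non-empty open set, satisfies (1) and (2) of Theorem \ref{thm:two-phase}. Metrics with this property are residual both among continuous metrics and among continuous metrics of class $W^{1,n}_{\mathrm{loc}}$.
\end{thm}

In particular the $n$-harmonic gauge, used in \cite{JLS} for conformal structures of class $W^{1,n}\cap C^\alpha$, does not exist for general structures of class $W^{1,n}\cap C^0$, even topologically. In the remaining case of Question \ref{qn:main} the answer is positive.

\begin{thm}\label{thm:positive}
Given $n\geq3$, $\Lambda\geq 1$ and $0<\alpha<1$, there is $\delta>0$ with the following property. If $g$ is a measurable metric on $\R^n$ with $\Lambda^{-1}\Id\leq g\leq\Lambda\Id$ and $\|g\|_{\BMO}\leq\delta$, then there is a homeomorphism $F:\R^n\to\R^n$ with harmonic components such that $F$ and $F^{-1}$ are locally $\alpha$-H\"older.

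Consequently every metric that is locally of vanishing mean oscillation has such a bi-H\"older harmonic chart around every point.
\end{thm}

The last statement covers continuous metrics and metrics of class $W^{1,n}_{\mathrm{loc}}$. Theorem \ref{thm:positive} also shows that Theorem \ref{thm:two-phase} is false for $K$ close to $1$. We do not determine the optimal $K_0$. Together the three theorems give the following.

\begin{cor}
Let $n\geq 3$ and $1<p<\infty$. Every continuous metric on $\R^n$ admits a $p$-harmonic chart if and only if $p=2$. For every $p$, some bounded measurable metric on a ball admits no $p$-harmonic chart.
\end{cor}

\subsection{Outline}
Theorems \ref{thm:two-phase} and \ref{thm:nonlinear} are proved together. The idea is to change the metric in a tiny ball so that the Jacobian of a solution changes sign at the centre, while the solution barely changes elsewhere. There are three steps.
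\begin{enumerate}
\item For $p=2$ we insert a thin, highly conducting ring (\S\ref{section:ring}). A circle has zero capacity, so the ring has little effect at a distance, and yet solutions are almost constant on it. Conducting rings also underlie the example in \cite{BMN}.
\item For $p\neq 2$ only small changes of the metric are allowed. A change of size $\varepsilon$ in a tiny annulus moves the gradient at the centre by about $\varepsilon$ times an explicit vector field. We show that these vector fields can move any finite set of pairwise non-parallel gradients independently. Many nested annuli then carry a basis to a basis of the opposite orientation (\S\ref{section:steering}).
\item For a smooth or piecewise smooth metric, the normalized candidates for a chart form a compact set. Finitely many modifications therefore exclude all of them, and Baire's theorem finishes the proof (\S\ref{section:reversal} and \S\ref{subsection:negative}).
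\end{enumerate}
Theorem \ref{thm:positive} is proved independently in \S\ref{subsection:positive}. There we adapt the idea behind the transformation theorem of Cheeger, Jiang and Naber \cite{CJN}, which gives bi-H\"older harmonic charts under a lower Ricci curvature bound.

\section{Preliminaries and notation}\label{section:setting}
Throughout, $n\geq 3$. We write $B(x,r)$ for an open Euclidean ball, and $2B$ for the ball concentric with $B$ of twice the radius. The rows of $DF$ are the gradients of the components of $F$. We write $\dot H^1$ for the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla v\|_{L^2}$; it embeds in $L^{2n/(n-2)}$. Finally $\|g\|_{\BMO}$ is the supremum over all balls $B$ of the average of $|g-g_B|$ on $B$, where $g_B$ is the average of $g$.

\subsection{The equation}
A \emph{metric} is a measurable field $g$ of positive definite symmetric matrices with $g$ and $g^{-1}$ locally bounded. For a positive definite matrix $G$ put
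\[
\cA(G,\xi)=(\det G)^{1/2}\langle G^{-1}\xi,\xi\rangle^{\frac{p-2}{2}}G^{-1}\xi .
\]
This is smooth in $(G,\xi)$ for $\xi\neq0$. A continuous function $u\in W^{1,p}_{\mathrm{loc}}$ is \emph{$p$-harmonic for $g$} if $\dv\cA(g,\nabla u)=0$ weakly. A map to $\R^n$ is called $p$-harmonic if its components are. When $p=2$ we identify a conductivity $\sigma$ with the metric $\sigma^{2/(n-2)}\Id$, for which the equation is $\dv(\sigma\nabla u)=0$.

We use the following standard results.
\begin{enumerate}
\item[(R1)] The comparison principle and Harnack's inequality hold. Bounded solutions satisfy interior H\"older and $W^{1,p}$ estimates that depend on $g$ only through the bounds on $g$ and $g^{-1}$ \cite[Chapters 3 and 6]{HKM}.
\item[(R2)] Where $g$ is smooth, bounded solutions satisfy interior $C^{1,\beta}$ estimates for some $\beta>0$ \cite{DiB,Tol}. Where in addition $|\nabla u|$ is bounded below, the equation is uniformly elliptic, and Schauder theory bounds all derivatives of $u$.
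\item[(R3)] If $p=2$ and $\sigma$ is locally constant off a smooth closed hypersurface, solutions are locally Lipschitz \cite{LV}.
\end{enumerate}

\begin{lm}\label{lm:compact}
Suppose that $g_k\to g$ almost everywhere on an open set $U$, with $g_k$ and $g_k^{-1}$ uniformly bounded. Let $u_k$ be uniformly bounded and $p$-harmonic for $g_k$. Then a subsequence converges locally uniformly to a function $u$ that is $p$-harmonic for $g$, and $\nabla u_k\to\nabla u$ locally in measure.
\end{lm}
\begin{proof}
By (R1) a subsequence converges to some $u$, locally uniformly and weakly in $W^{1,p}_{\mathrm{loc}}$. Test the equation for $u_k$ with $\varphi(u_k-u)$, where $0\leq\varphi\in C_c^\infty(U)$. Since $\cA(g_k,\nabla u)\to\cA(g,\nabla u)$ in $L^{p/(p-1)}_{\mathrm{loc}}$, we get
\[
\int\varphi\,\langle\cA(g_k,\nabla u_k)-\cA(g_k,\nabla u),\nabla u_k-\nabla u\rangle\to0 .
\]
The inner product is at least $c(|\nabla u_k|+|\nabla u|)^{p-2}|\nabla u_k-\nabla u|^2$, so the gradients converge locally in measure. Hence $\cA(g_k,\nabla u_k)\to\cA(g,\nabla u)$ weakly in $L^{p/(p-1)}_{\mathrm{loc}}$, and $u$ is a solution.
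\end{proof}

\subsection{Spaces of metrics}
We work in one of two settings.
\begin{enumerate}
\item[(I)] Here $p=2$, and $\cX=L^1_{\mathrm{loc}}(\R^n,\{1,K\})$. We call $\sigma\in\cX$ \emph{tame} if $\{\sigma=K\}$ is a bounded open set with smooth boundary. The points off this boundary are \emph{regular}.
\item[(II)] Here $p\neq2$, and $\cX$ is the set of metrics in the Fr\'echet space $C^0_{\mathrm{loc}}$, or in $C^0_{\mathrm{loc}}\cap W^{1,n}_{\mathrm{loc}}$. We call $g\in\cX$ \emph{tame} if it is smooth. All points are then \emph{regular}.
\end{enumerate}
In each case $\cX$ is a $G_\delta$ subset of a Fr\'echet space, so it is completely metrizable. Tame metrics are dense in $\cX$. Solutions for a tame metric are locally Lipschitz, and are $C^1$ on the set of regular points, which is open and has full measure.

\subsection{Candidates for a chart}
Fix a ball $B$ and an integer $j\geq1$.

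\begin{dfn}
For $g\in\cX$, let $S(g)$ be the set of maps $F:2B\to\R^n$ that are $p$-harmonic for $g$, have $|F|\leq j$, and satisfy at least one of the following conditions.
\begin{enumerate}
\item[(a)] The restriction of $F$ to $\overline B$ is a uniform limit of continuous injective maps, and $F(\overline B)$ contains a ball of radius $1/j$.
\item[(b)] We have $\det DF\geq0$ almost everywhere in $B$, and $\det DF\geq 1/j$ on a subset of $B$ of measure at least $1/j$.
\end{enumerate}
We put $E(B,j)=\{g\in\cX:S(g)\neq\emptyset\}$.
\end{dfn}

\begin{lm}\label{lm:candidates}
\begin{enumerate}
\item Suppose that $g_k\to g$ on $2B$ as in Lemma \ref{lm:compact}, and that $F_k\in S(g_k)$. Then a subsequence of $F_k$ converges locally uniformly to an element of $S(g)$. In particular $S(g)$ is compact and $E(B,j)$ is closed.
\item If $g$ is tame and $F\in S(g)$, then on the regular points of $B$ the function $\det DF$ is not identically zero and does not take both signs.
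\end{enumerate}
\end{lm}
\begin{proof}
Condition (a) is preserved by uniform convergence on $\overline B$, and (b) by convergence of the gradients in measure. So (1) follows from Lemma \ref{lm:compact}.

Under (b), statement (2) holds because $DF$ is continuous on the regular set. Assume (a). The map $F$ is Lipschitz on $\overline B$ and its image has positive measure. By the area formula, $\det DF\neq0$ at some regular point. At any such point $x$, the degree of $F$ at $F(x)$ on a small ball around $x$ is the sign of $\det DF(x)$. Every map uniformly close to $F$ has the same degree there. A continuous injective map of $B$ cannot have local degrees of both signs, so $\det DF$ does not take both signs.
\end{proof}

\section{Inserting a conducting ring}\label{section:ring}
In this section $p=2$. Let $\gamma$ be a conductivity on $\R^n$ that equals a constant $c$ outside a compact set. For $\xi\in\R^n$ there is a unique $v_\xi\in\dot H^1$ with
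\begin{equation}\label{eq:cell}
\dv\big(\gamma\nabla v_\xi+(\gamma-c)\xi\big)=0 .
\end{equation}
Equivalently, $\langle\xi,x\rangle+v_\xi(x)$ is harmonic for $\gamma$. If $\gamma$ is constant near the origin, we define the matrix $M_\gamma$ by
\[
M_\gamma\xi=\xi+\nabla v_\xi(0).
\]
We find $\gamma$ with $\det M_\gamma<0$, and then show that inserting a small copy of $\gamma$ multiplies gradients by $M_\gamma$.

\subsection{The ring}
\begin{lm}\label{lm:ring}
There is $K_0=K_0(n)$ such that for every $K\geq K_0$ there is a tame $\gamma:\R^n\to\{1,K\}$, regular at the origin, with $\det M_\gamma<0$.
\end{lm}
\begin{proof}
Let $\eta>0$ be a small constant depending only on $n$. The unit circle in the $(x_1,x_2)$-plane has codimension at least two, and hence zero capacity. So there is $\chi\in C_c^\infty(\R^n)$, equal to $1$ near the circle, with $\|\nabla(x_1\chi)\|_{L^2}\leq\eta$. Fix $0<\delta<1/8$ such that $\chi=1$ on the $\delta$-neighbourhood $W$ of the circle. Let $\gamma=K$ on $W$ and $\gamma=1$ elsewhere. Put $u_k=x_k+v_{e_k}$ and $F=(u_1,\dots,u_n)$. By uniqueness in \eqref{eq:cell}, $u_k$ is odd in $x_k$.

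The function $v_{e_1}$ minimizes
\[
\int_{\R^n}|\nabla v|^2+(K-1)\int_W|e_1+\nabla v|^2
\]
over $\dot H^1$. Comparison with $v=-x_1\chi$ gives
\begin{equation}\label{eq:energy}
\int_{\R^n}|\nabla v_{e_1}|^2+(K-1)\int_W|\nabla u_1|^2\leq\eta^2 .
\end{equation}
Since $v_{e_1}$ is harmonic in $B(e_1/2,1/4)$, the Sobolev inequality and the mean value property give $|v_{e_1}(e_1/2)|\leq C(n)\eta$. We choose $\eta$ so that $u_1(e_1/2)\geq1/4$ for all $K>1$.

The function $u_1$ has mean zero on the connected set $W$, and is harmonic in $B(e_1,\delta)$. By \eqref{eq:energy} and the Poincar\'e inequality on $W$,
\[
|u_1(e_1)|\leq C(n,\delta)(K-1)^{-1/2}.
\]
This is less than $1/4$ for $K\geq K_0(n)$. The function $t\mapsto u_1(te_1)$ is continuous on $[1/2,1]$ and smooth except at $t=1-\delta$. Hence $\partial_1u_1(q)<0$ at some regular point $q=te_1$.

Now let $k\geq2$. The function $u_k$ vanishes on the hyperplane $\{x_k=0\}$, which contains $q$. Also $v_{e_k}\to0$ at infinity, since it is harmonic outside a compact set and lies in $L^{2n/(n-2)}$. By (R1), $u_k>0$ on $\{x_k>0\}$. Hopf's lemma shows that $\nabla u_k(q)$ is a positive multiple of $e_k$. Therefore $\det DF(q)<0$. After translating $q$ to the origin, $M_\gamma$ is the transpose of this derivative.
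\end{proof}

\subsection{The effect of a small inclusion}
\begin{lm}\label{lm:linear-insertion}
Suppose that $\sigma=c$ near $x_0$. Let $\gamma$ equal $c$ outside a compact set and be constant near the origin. For small $r$ put
\[
\sigma_r(x)=\sigma(x)+\gamma\Big(\frac{x-x_0}{r}\Big)-c .
\]
Let $r_k\to0$. Suppose that $u_k$ is harmonic for $\sigma_{r_k}$ on a fixed neighbourhood of $x_0$, and that $u_k\to u$ uniformly there. Then $\nabla u_k(x_0)\to M_\gamma\nabla u(x_0)$.
\end{lm}
\begin{proof}
Take $x_0=0$, and fix $\rho$ such that $B(0,2\rho)$ lies in the given neighbourhood and $\sigma=c$ on it. By Lemma \ref{lm:compact}, $\Delta u=0$ in this ball. Let $\tilde u_k$ be the Euclidean harmonic function on $B(0,\rho)$ with the boundary values of $u_k$. Then $\tilde u_k\to u$ uniformly, and hence in $C^1$ near the origin.

The function $w_k(y)=r_k^{-1}(u_k-\tilde u_k)(r_ky)$ lies in $H^1_0(B(0,\rho/r_k))$ and solves
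\[
\dv\big(\gamma\nabla w_k+(\gamma-c)\xi_k\big)=0,\qquad \xi_k(y)=\nabla\tilde u_k(r_ky).
\]
On the support of $\gamma-c$ the fields $\xi_k$ converge uniformly to $\xi=\nabla u(0)$. So $w_k$, extended by zero, is bounded in $\dot H^1$. Every weak limit solves \eqref{eq:cell}, and hence equals $v_\xi$. The $w_k$ are harmonic in a fixed ball around the origin, so $\nabla w_k(0)\to\nabla v_\xi(0)$. The lemma follows, since $\nabla u_k(0)=\xi_k(0)+\nabla w_k(0)$.
\end{proof}

\section{Steering gradients by small changes of the metric}\label{section:steering}
In this section we compute, to first order, how a change of the metric in a small annulus moves the gradient of a solution at the centre. We then show that for $p\neq2$ different gradients can be moved independently.

Fix a positive definite matrix $G$. Let $\cH$ be the space of smooth fields of symmetric matrices with compact support in $\R^n\setminus\{0\}$. For $\xi\neq0$ the matrix $a(\xi)=\partial_\xi\cA(G,\xi)$ is symmetric and positive definite. Given $h\in\cH$, let $v\in\dot H^1$ solve
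\begin{equation}\label{eq:linearized}
\dv\big(a(\xi)\nabla v+\partial_G\cA(G,\xi)[h]\big)=0,
\end{equation}
and set $V_h(\xi)=\nabla v(0)$. If $\Gamma_\xi$ is the fundamental solution of $-\dv(a(\xi)\nabla\,\cdot\,)$, then
\begin{equation}\label{eq:V}
V_h(\xi)=\int_{\R^n}\nabla^2\Gamma_\xi(y)\,\partial_G\cA(G,\xi)[h(y)]\,dy .
\end{equation}
Thus $V_h$ is a smooth vector field on $\R^n\setminus\{0\}$. It is positively homogeneous of degree one in $\xi$, and linear in $h$.

\subsection{The effect of one annulus}
\begin{lm}\label{lm:nonlinear-insertion}
Let $Z\subset\R^n\setminus\{0\}$ be compact, and let $\cH_0$ be a bounded subset of a finite-dimensional subspace of $\cH$. There are $\varepsilon_0,C>0$, depending only on $n,p,G,Z$ and $\cH_0$, with the following property.

Let $g$ be a smooth metric with $g(x_0)=G$, let $h\in\cH_0$ and $0<\varepsilon\leq\varepsilon_0$, and for small $r$ put
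\[
g_r(x)=g(x)+\varepsilon h\Big(\frac{x-x_0}{r}\Big).
\]
Let $r_k\to0$. Suppose that $u_k$ is $p$-harmonic for $g_{r_k}$ on a fixed neighbourhood of $x_0$, that $u_k\to u$ uniformly there, and that $\xi=\nabla u(x_0)\in Z$. Then
\[
\limsup_{k\to\infty}|\nabla u_k(x_0)-\xi-\varepsilon V_h(\xi)|\leq C\varepsilon^2 .
\]
\end{lm}

It is important that $\varepsilon_0$ and $C$ do not depend on the derivatives of $g$.

\begin{proof}
Take $x_0=0$. By Lemma \ref{lm:compact}, $u$ is $p$-harmonic for $g$. Fix $d>0$ such that $\cA$ is smooth on the closed $3d$-neighbourhood of $\{G\}\times Z$. Choose $\rho$ so small that $(g,\nabla u)$ is within $d$ of $(G,\xi)$ on $B(0,2\rho)$.

By (R2), $u$ is smooth on this ball, and $u_k\to u$ smoothly near $\partial B(0,\rho)$. The linearization of the Dirichlet problem at $u$ is an isomorphism in H\"older spaces. For large $k$, the inverse function theorem therefore gives a function $\tilde u_k$ on $B(0,\rho)$ that is $p$-harmonic for $g$, has the boundary values of $u_k$, and converges to $u$ in $C^{2,1/2}(\overline{B(0,\rho)})$.

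On $D_k=B(0,\rho/r_k)$ put
\[
G_k(y)=g(r_ky),\qquad \xi_k(y)=\nabla\tilde u_k(r_ky).
\]
For large $k$ the map $(G_k,\xi_k)$ is $1$-Lipschitz and stays within $2d$ of $(G,\xi)$. It converges to $(G,\xi)$ locally uniformly. We look for a solution for $g_{r_k}$ of the form $\tilde u_k(x)+r_kw(x/r_k)$, with $w=0$ on $\partial D_k$. Since $\dv\cA(G_k,\xi_k)=0$, the equation for $w$ is
\begin{equation}\label{eq:fixed}
\dv\big(a_k\nabla w+\varepsilon b_k+R_k(\nabla w)\big)=0,
\end{equation}
where $a_k=\partial_\xi\cA(G_k,\xi_k)$, $b_k=\partial_G\cA(G_k,\xi_k)[h]$, and
\[
R_k(\zeta)=\cA(G_k+\varepsilon h,\xi_k+\zeta)-\cA(G_k,\xi_k)-a_k\zeta-\varepsilon b_k .
\]

We measure fields on $D_k$ in the norm
\[
\|\zeta\|=\|\zeta\|_{L^2}+\sup|\zeta|+\sup_{0<|y-y'|\leq1}\frac{|\zeta(y)-\zeta(y')|}{|y-y'|^{1/2}} .
\]
Let $T_kf=\nabla w$, where $w\in H_0^1(D_k)$ solves $\dv(a_k\nabla w+f)=0$. Then
\[
\|T_kf\|\leq C\|f\|
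\]
for all large $k$. Here and below $C$ depends only on the data in the statement. Indeed, the energy estimate bounds $\|\nabla w\|_{L^2}$. The other two terms are bounded by the interior and boundary Schauder estimates on balls of unit size \cite[\S8.11]{GT}, together with the Poincar\'e inequality on these balls. The estimates are uniform because the $a_k$ are uniformly elliptic and uniformly Lipschitz, and the radii of the $D_k$ tend to infinity.

We have $\|b_k\|\leq C$, so $\|T_kb_k\|\leq C_1$ for a constant $C_1$ of the same kind. By Taylor's formula, $R_k(\zeta)$ is a quadratic form in $(\varepsilon h,\zeta)$ whose coefficients are smooth functions of $(G_k,\xi_k,\varepsilon h,\zeta)$. If $\varepsilon_0$ is small and $\|\zeta\|,\|\zeta'\|\leq2C_1\varepsilon$, it follows that
\[
\|R_k(\zeta)\|\leq C\varepsilon^2,\qquad
\|R_k(\zeta)-R_k(\zeta')\|\leq C\varepsilon\|\zeta-\zeta'\| .
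\]
After decreasing $\varepsilon_0$, the map $\zeta\mapsto T_k(\varepsilon b_k+R_k(\zeta))$ is a contraction of the ball $\|\zeta\|\leq2C_1\varepsilon$. Its fixed point is the gradient of a solution $w_k$ of \eqref{eq:fixed}, and $\|\nabla w_k-\varepsilon T_kb_k\|\leq C\varepsilon^2$. By the comparison principle, $u_k(x)=\tilde u_k(x)+r_kw_k(x/r_k)$ on $B(0,\rho)$. Hence
\[
|\nabla u_k(0)-\xi_k(0)-\varepsilon(T_kb_k)(0)|\leq C\varepsilon^2 .
\]

Finally write $T_kb_k=\nabla v_k$, with $v_k$ extended by zero. The $v_k$ are bounded in $\dot H^1$, and every weak limit solves \eqref{eq:linearized}. Their gradients are uniformly bounded and uniformly H\"older on compact sets. So $\nabla v_k(0)\to V_h(\xi)$. Since $\xi_k(0)\to\xi$, the lemma follows.
\end{proof}

\subsection{Moving gradients independently}
\begin{lm}\label{lm:onto}
Let $p\neq2$, and let $\xi_1,\dots,\xi_n$ be pairwise linearly independent. Then the linear map
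\[
\cH\to(\R^n)^n,\qquad h\mapsto(V_h(\xi_1),\dots,V_h(\xi_n))
\]
is surjective.
\end{lm}
\begin{proof}
After a linear change of variables we may assume that $G=\Id$. By homogeneity we may assume that $|\xi_i|=1$. Then $a_i=a(\xi_i)=\Id+(p-2)\xi_i\otimes\xi_i$. The fundamental solution $\Gamma_{\xi_i}$ is a positive multiple of $Q_i^{1-n/2}$, where
\[
Q_i(y)=\langle a_i^{-1}y,y\rangle=|y|^2-\frac{p-2}{p-1}\langle y,\xi_i\rangle^2 .
\]
For a symmetric matrix $H$ we have
\[
\beta_i(H):=\partial_G\cA(\Id,\xi_i)[H]=\tfrac12(\tr H)\xi_i-H\xi_i-\tfrac{p-2}{2}\langle H\xi_i,\xi_i\rangle\xi_i .
\]

Suppose the map is not surjective. Then there are vectors $\eta_i$, not all zero, with $\sum_i\langle V_h(\xi_i),\eta_i\rangle=0$ for all $h\in\cH$. Say $\eta_1\neq0$. Take $H=f\otimes f$, where $f$ is a unit vector orthogonal to $\xi_1$, and write $\beta_i=\beta_i(H)$. Then $\beta_1=\xi_1/2\neq0$. Apply \eqref{eq:V} to $h=\varphi H$, for arbitrary $\varphi\in C_c^\infty(\R^n\setminus\{0\})$. We obtain
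\begin{equation}\label{eq:relation}
\sum_i c_i\,Q_i(y)^{-\frac n2-1}P_i(y)=0\qquad\text{for all }y\in\R^n\setminus\{0\},
\end{equation}
where the constants $c_i$ are non-zero and
\[
P_i(y)=Q_i(y)\langle a_i^{-1}\eta_i,\beta_i\rangle-n\langle a_i^{-1}y,\eta_i\rangle\langle a_i^{-1}y,\beta_i\rangle .
\]

Regard $Q_i$ and $P_i$ as polynomials on $\mathbb C^n$. Each $Q_i$ is a non-degenerate quadratic form in at least three variables, so it is irreducible. No two of them are proportional. Indeed, evaluation at a real vector orthogonal to $\xi_i$ and $\xi_l$ would show that $Q_i=Q_l$, and as $p\neq2$ this forces $\xi_i=\pm\xi_l$. Moreover $Q_1$ does not divide $P_1$, since it does not divide a product of two non-zero linear forms. By the Nullstellensatz there is $z\in\mathbb C^n$ with
\[
Q_1(z)=0,\qquad P_1(z)\neq0,\qquad Q_i(z)\neq0\quad\text{for }i\geq2 .
\]
The complex line through $z$ and a real point $y\neq0$ meets the zero set of $\prod_iQ_i$ in finitely many points. Continue \eqref{eq:relation} analytically along a path in this line from $y$ to $z$ that avoids these points until it reaches $z$. The first term tends to infinity and the others stay bounded. This is a contradiction.
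\end{proof}

\begin{prop}\label{prop:flow}
Let $p\neq2$ and let $\Xi$ be an invertible matrix. There is a smooth path $(h_t)_{0\leq t\leq1}$ in a finite-dimensional subspace of $\cH$ with the following property. If $\Phi_t$ is the flow of $\dot\xi=V_{h_t}(\xi)$, acting on matrices row by row, then $\det\Phi_1(\Xi)\det\Xi<0$.
\end{prop}
\begin{proof}
The matrices with two linearly dependent rows form an algebraic set of codimension $n-1\geq2$, so its complement is connected. Choose a smooth path in this complement, with rows $\xi_i(t)$, from $\Xi$ to a matrix whose determinant has the opposite sign.

By Lemma \ref{lm:onto} and the compactness of $[0,1]$, there is a finite-dimensional subspace of $\cH$ on which $h\mapsto(V_h(\xi_i(t)))_i$ is surjective for every $t$. Fix an inner product on this subspace. Let $h_t$ be the element of least norm with $V_{h_t}(\xi_i(t))=\dot\xi_i(t)$ for all $i$. It depends smoothly on $t$. Since $|V_{h_t}(\xi)|\leq C|\xi|$, the flow exists on $\R^n\setminus\{0\}$ up to time one. By construction it moves the rows of $\Xi$ along the chosen path.
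\end{proof}

\begin{remark}
For $p=2$ the fields $V_h$ are linear, so their flows preserve orientation. This is the reason for the difference between Theorems \ref{thm:nonlinear} and \ref{thm:positive}.
\end{remark}

\section{Reversing the Jacobian at one point}\label{section:reversal}
We now put the results of \S\ref{section:ring} and \S\ref{section:steering} into a common form. The ball $B$ and the integer $j$ remain fixed. In setting (I) we assume that $K\geq K_0$.

\begin{prop}\label{prop:reversal}
Let $G$ be a possible value of a metric in $\cX$, and let $\Xi$ be an invertible matrix. There are a compact neighbourhood $\cU$ of $\Xi$ and a compact set $\cV\subset\{\Xi':\det\Xi'\det\Xi<0\}$ with the following property.

Let $g$ be tame, let $P\subset B$ be a finite set of regular points, and let $x_0\in P$ satisfy $g(x_0)=G$. Let $\cO$ be a neighbourhood of $g$ in $\cX$, and let $\eta>0$. Then there is a tame $g'\in\cO$, regular at $x_0$ and equal to $g$ near $P\setminus\{x_0\}$, such that for every $F'\in S(g')$ some $F\in S(g)$ satisfies
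\begin{enumerate}
\item $|DF'(x)-DF(x)|\leq\eta$ for all $x\in P\setminus\{x_0\}$, and
\item if $DF(x_0)\in\cU$, then $DF'(x_0)$ is within $\eta$ of $\cV$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with an observation. Let $g_r$ be a family of modifications of a tame metric $g$ as in Lemma \ref{lm:linear-insertion} or Lemma \ref{lm:nonlinear-insertion}. Suppose that $r_k\to0$ and $F_k\in S(g_{r_k})$. By Lemma \ref{lm:candidates}, a subsequence converges to some $F\in S(g)$. By (R2), $DF_k\to DF$ on $P\setminus\{x_0\}$. The relevant lemma describes $DF_k(x_0)$ in the limit.

Arguing by contradiction, we conclude the following. Given any positive tolerance, for all small enough $r$ and every $F'\in S(g_r)$, there is $F\in S(g)$ for which these limiting relations hold up to that tolerance.

\smallskip
\emph{Setting (I).} Let $\cU$ be a compact neighbourhood of $\Xi$ on which the determinant has the sign of $\det\Xi$. Let $\gamma$ be the conductivity of Lemma \ref{lm:ring}. If $\sigma=1$ near $x_0$, we insert a small copy of $\gamma$ at $x_0$. The result is tame and regular at $x_0$, and tends to $\sigma$ in $\cX$ as $r\to0$. The observation proves the proposition with $\cV=\cU M_\gamma^T$.

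If $\sigma=K$ near $x_0$, we first insert the conductivity $\gamma_0$ that equals $1$ on the unit ball and $K$ outside. Here \eqref{eq:cell} is solved by a multiple of $\langle\xi,y\rangle\min(1,|y|^{-n})$, and
\[
M_{\gamma_0}=\lambda\Id,\qquad \lambda=\frac{nK}{(n-1)K+1}>0 .
\]
The new conductivity is tame and equals $1$ near $x_0$. We then insert a much smaller copy of $\gamma$. Using the observation twice, with small enough tolerances, proves the proposition with $\cV=\lambda\,\cU M_\gamma^T$.

\smallskip
\emph{Setting (II).} Take $h_t$ and $\Phi_t$ from Proposition \ref{prop:flow}. Choose a compact neighbourhood $\cU$ of $\Xi$, consisting of invertible matrices, so small that the determinant on $\cV=\Phi_1(\cU)$ has the sign opposite to that of $\det\Xi$. Let $Z\subset\R^n\setminus\{0\}$ be a compact set whose interior contains the rows of all matrices in $\Phi_t(\cU)$, for $0\leq t\leq1$. Let $\varepsilon_0$ and $C$ be given by Lemma \ref{lm:nonlinear-insertion} for $Z$ and $\cH_0=\{h_t:0\leq t\leq 1\}$.

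Let $m$ be large and put $\varepsilon=1/m$. Define $g^0=g$ and
\[
g^{l+1}(x)=g^l(x)+\varepsilon h_{l/m}\Big(\frac{x-x_0}{r_l}\Big),\qquad 0\leq l<m .
\]
Each added term vanishes near $x_0$, so $g^l(x_0)=G$ for all $l$. Hence Lemma \ref{lm:nonlinear-insertion} applies at every step with the same constants. We choose $r_0,r_1,\dots$ successively, so small that the added terms have disjoint supports in $B\setminus P$ and that the observation holds with tolerance $\varepsilon^2$. Put $g'=g^m$. The integral of the $n$-th power of a gradient is scale invariant, so
\[
\sup|g'-g|=O(m^{-1}),\qquad\int|\nabla(g'-g)|^n=O(m^{1-n}),
\]
with constants independent of the radii. Thus $g'\in\cO$ for large $m$.

Given $F^m=F'\in S(g')$, the observation yields maps $F^l\in S(g^l)$, for $l=m-1,\dots,0$. We take $F=F^0$. On $P\setminus\{x_0\}$ we have $|DF^{l+1}-DF^l|\leq\varepsilon^2$. Summing gives (1) when $m\geq1/\eta$.

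Suppose that $DF(x_0)\in\cU$. Fix a row index, and let $\xi^l$ be that row of $DF^l(x_0)$. Whenever $\xi^l\in Z$, we have
\[
|\xi^{l+1}-\xi^l-\varepsilon V_{h_{l/m}}(\xi^l)|\leq(C+1)\varepsilon^2 .
\]
The fields $V_{h_t}$ are uniformly Lipschitz, by homogeneity. So the errors $e_l=|\xi^l-\Phi_{l/m}(\xi^0)|$ satisfy
\[
e_{l+1}\leq(1+C'\varepsilon)e_l+C'\varepsilon^2
\]
whenever $\xi^l\in Z$, with $C'$ independent of $m$ and $F$. For large $m$, induction on $l$ shows that $e_l\leq \varepsilon((1+C'\varepsilon)^l-1)\leq e^{C'}\varepsilon$, and hence that $\xi^l\in Z$, for all $l\leq m$. Thus $DF'(x_0)$ is within $O(1/m)$ of $\Phi_1(DF(x_0))\in\cV$. This gives (2).
\end{proof}

\section{Proof of the main results}\label{section:proof}
\subsection{Proof of Theorems \ref{thm:two-phase} and \ref{thm:nonlinear}}\label{subsection:negative}
Suppose that $g\in\cX$ has a $p$-harmonic map $F:U\to\R^n$ that violates (1) or (2) of Theorem \ref{thm:two-phase}. Then $g\in E(B,j)$ for some $j$ and some ball $B$ with rational centre and radius. If $F$ is injective, this follows from invariance of domain. Otherwise (b) holds for suitable $B$ and $j$, possibly after changing the sign of one component. By Baire's theorem, it is enough to show that each closed set $E(B,j)$ has empty interior.

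Suppose that $E(B,j)$ contains a non-empty open set $\cO$, and choose a tame $g_0\in\cO$. By Lemma \ref{lm:candidates}, for each $F\in S(g_0)$ the regular points of $B$ with $\det DF\neq0$ form a non-empty open set, on which $\det DF$ has one sign. Choose two points $x_F,y_F$ in this set. Each of these open sets has the cardinality of the continuum, and $S(g_0)$ has at most that cardinality. By transfinite recursion we can therefore make all the chosen points distinct.

Let $\cU_F$ and $\cV_F$ be given by Proposition \ref{prop:reversal} for $G=g_0(x_F)$ and $\Xi_F=DF(x_F)$. By (R2), the set
\[
\{\hat F\in S(g_0):D\hat F(x_F)\in\operatorname{int}\cU_F,\ \det D\hat F(y_F)\det\Xi_F>0\}
\]
is an open neighbourhood of $F$ in $S(g_0)$. Finitely many of these sets cover $S(g_0)$. Denote their data by $x_i,y_i,\Xi_i,\cU_i,\cV_i$, for $1\leq i\leq N$. By compactness there is $\eta>0$ such that every $F\in S(g_0)$ has an index $i$ with the following properties:
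\begin{enumerate}
\item[(i)] all matrices within $N\eta$ of $DF(x_i)$ lie in $\cU_i$;
\item[(ii)] all matrices within $N\eta$ of $DF(y_i)$ have determinant of the same sign as $\det\Xi_i$;
\item[(iii)] all matrices within $N\eta$ of $\cV_i$ have determinant of the opposite sign.
\end{enumerate}

Let $P=\{x_1,y_1,\dots,x_N,y_N\}$. Apply Proposition \ref{prop:reversal} at $x_1,\dots,x_N$ in turn, to obtain tame metrics $g_1,\dots,g_N\in\cO$. This is possible because $g_{i-1}=g_0$ near $x_i$. As $g_N\in E(B,j)$, there is $F_N\in S(g_N)$. The proposition successively gives maps $F_l\in S(g_l)$, for $l=N-1,\dots,0$. Let $i$ be the index of $F_0$.

By (i), $DF_{i-1}(x_i)\in\cU_i$. So $DF_i(x_i)$ is within $\eta$ of $\cV_i$, and $DF_N(x_i)$ is within $N\eta$ of $\cV_i$. On the other hand, $DF_N(y_i)$ is within $N\eta$ of $DF_0(y_i)$. By (ii) and (iii), $\det DF_N$ has opposite signs at $x_i$ and $y_i$. Both points are regular for $g_N$, so this contradicts Lemma \ref{lm:candidates}. \qed

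\subsection{Proof of Theorem \ref{thm:positive}}\label{subsection:positive}
Now $p=2$ and $\Lambda^{-1}\Id\leq g\leq\Lambda\Id$. We say that $u$ is \emph{$\theta$-flat on $B(x,r)$ with slope $\xi\neq0$} if
\[
|u(y)-u(x)-\langle\xi,y-x\rangle|\leq\theta|\xi|r\qquad\text{for }|y-x|\leq r .
\]
We show that flatness passes to all smaller scales. Applied to every linear combination of the components of a map, this will give injectivity.

\begin{lm}\label{lm:flat}
There is $C_0=C_0(n,\Lambda)\geq1$ with the following property. Put $\tau=1/(4C_0)$. For each $0<\theta\leq\tau$ there is $\delta>0$ such that, if $\|g\|_{\BMO}\leq\delta$, every harmonic function that is $\theta$-flat on $B(x,r)$ with slope $\xi$ is $\theta$-flat on $B(x,\tau r)$ with a slope $\xi'$ satisfying $|\xi'-\xi|\leq C_0\theta|\xi|$.
\end{lm}
\begin{proof}
Choose $C_0$ as follows. If $v$ is harmonic on $B(0,1)$ for a constant metric with the given bounds, and $v(0)=0$ and $|v|\leq1$, then $|\nabla v(0)|\leq C_0/2$ and $|v(y)-\langle\nabla v(0),y\rangle|\leq C_0|y|^2$ for $|y|\leq1/2$.

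Suppose that the lemma fails for metrics $g_k$ with $\|g_k\|_{\BMO}\to0$, functions $u_k$ and slopes $\xi_k$. By scaling we may take $B(x,r)=B(0,1)$, $u_k(0)=0$ and $|\xi_k|=1$. Along a subsequence, $g_k$ converges almost everywhere on this ball to a constant metric, $\xi_k\to\xi$, and $u_k\to u$ as in Lemma \ref{lm:compact}.

Apply the choice of $C_0$ to $v=(u-\langle\xi,\cdot\rangle)/\theta$. The vector $\xi'=\nabla u(0)$ satisfies $|\xi'-\xi|\leq C_0\theta/2$, so $|\xi'|\geq1/2$. Moreover
\[
|u(y)-\langle\xi',y\rangle|\leq C_0\theta\tau^2=\theta\tau/4\qquad\text{for }|y|\leq\tau .
\]
So for large $k$ the function $u_k$ satisfies the conclusion with slope $\xi'$, a contradiction.
\end{proof}

Put $\kappa=1-\alpha$. Fix $\theta\leq\min(\tau/4,1/(2\sqrt n))$ so small that $\tau^\kappa\leq1-C_0\theta$ and $1+C_0\theta\leq\tau^{-\kappa}$.

\begin{lm}\label{lm:separate}
Let $F$ be a map to $\R^n$. Suppose that for every unit vector $e$, the function $\langle F,e\rangle$ is $\theta$-flat on $B(x,r)$ with a slope of length at least $s$. Then $|F(y)-F(x)|\geq s\tau r/4$ whenever $\tau r\leq|y-x|\leq r$.
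\end{lm}
\begin{proof}
Extend $f_1=(y-x)/|y-x|$ to an orthonormal basis $f_1,\dots,f_n$. Choose a unit vector $e$ orthogonal to the $n-1$ vectors $F(x+rf_i)-F(x)$, for $i\geq2$. Let $\xi$ be the slope of $\langle F,e\rangle$. Flatness gives $|\langle\xi,f_i\rangle|\leq\theta|\xi|$ for $i\geq2$, and so $|\langle\xi,f_1\rangle|\geq|\xi|/2$. Hence
\[
|\langle F(y)-F(x),e\rangle|\geq|\xi|r(\tau/2-\theta)\geq s\tau r/4 .\qedhere
\]
\end{proof}

Let $R=\tau^{-m}$, and let $F_m$ be the harmonic map on $B(0,3R)$ that equals the identity on the boundary. Put $A=(\det g)^{1/2}g^{-1}$, and let $\bar A$ be its average over this ball. The $i$-th component $w$ of $F_m(x)-x$ solves
\[
\dv\big(A\nabla w+(A-\bar A)e_i\big)=0 .
\]
Therefore $\int|\nabla w|^2\leq C\delta R^n$. Rescale to $R=1$, and use the Poincar\'e inequality and the H\"older estimate in (R1) for $F_m$. If $\delta$ is small enough, independently of $m$, we get $|F_m(x)-x|\leq\theta R/2$ for $|x|\leq2R$. Thus for $|x|\leq R$ and $e\neq0$, the function $\langle F_m,e\rangle$ is $\theta$-flat on $B(x,R)$ with slope $e$. Iterating Lemma \ref{lm:flat} gives the following.
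\begin{enumerate}
\item[($*$)] For $|x|\leq R$, $e\neq0$ and $k\geq-m$, the function $\langle F_m,e\rangle$ is $\theta$-flat on $B(x,\tau^k)$, with slopes $\xi_k$ satisfying $\tau^\kappa\leq|\xi_{k+1}|/|\xi_k|\leq\tau^{-\kappa}$.
\end{enumerate}
This property is unchanged if we compose $F_m$ with an invertible affine map of the target.

A function that is $\theta$-flat on $B(0,1)$ cannot take the same value at $0,e_1,\dots,e_n$, because $\sqrt n\,\theta<1$. So the images of these points under $F_m$ are affinely independent. We normalize $F_m$ so that it fixes them. For $|e|=1$, the slope $\xi_0$ at $x=0$ then satisfies $|\xi_0-e|\leq|\xi_0|/2$, so $2/3\leq|\xi_0|\leq2$. By ($*$) and Lemma \ref{lm:separate},
\begin{equation}\label{eq:proper}
c|y|^{1-\kappa}\leq|F_m(y)|\leq C|y|^{1+\kappa}\qquad\text{for }1\leq|y|\leq R,
\end{equation}
and $|F_m|\leq C$ on $B(0,1)$, with positive constants independent of $m$.

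Fix $l\geq1$ and let $m>l$. For $|x|\leq\tau^{-l}/2$, the ball $B(x,\tau^{-l})$ contains $0,e_1,\dots,e_n$. So for $|e|=1$, the oscillation of $\langle F_m,e\rangle$ on this ball lies between $n^{-1/2}$ and a constant depending on $l$. By flatness, the slope $\xi_{-l}$ at $x$ is bounded above and below independently of $m$, $x$ and $e$. Using ($*$) and Lemma \ref{lm:separate} again, we obtain
\begin{equation}\label{eq:holder}
c_l|x-y|^{1+\kappa}\leq|F_m(x)-F_m(y)|\leq C_l|x-y|^{1-\kappa}
\qquad\text{for }|x|,|y|\leq\tau^{-l}/2 .
\end{equation}

By Lemma \ref{lm:compact}, a subsequence of $F_m$ converges locally uniformly to a harmonic map $F:\R^n\to\R^n$. It is injective by \eqref{eq:holder} and proper by \eqref{eq:proper}. By invariance of domain it is a homeomorphism of $\R^n$. Since $1/(1+\kappa)\geq1-\kappa=\alpha$, both $F$ and $F^{-1}$ are locally $\alpha$-H\"older.

Finally, suppose that $g$ has vanishing mean oscillation near $x_0$. Given $\delta'>0$, choose a cube $Q$ centred at $x_0$ such that the mean oscillation of $g$ on every subcube of $Q$ is at most $\delta'$. Let $\pi:\R^n\to Q$ be the folding map generated by the reflections in the faces of $Q$. It sends a smaller parallel cube into a subcube of $Q$ of the same size, with multiplicity at most $2^n$. A larger cube is covered by reflected copies of $Q$ of comparable total volume. Hence $\|g\circ\pi\|_{\BMO}\leq C(n)\delta'$. The ellipticity bounds do not deteriorate as $Q$ shrinks, so for small $\delta'$ the first part applies to $g\circ\pi$. The resulting map is the required chart for $g$ on the interior of $Q$. \qed

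\begin{thebibliography}{99}
\bibitem{ABD} G. S. Alberti, G. Bal and M. Di Cristo, \emph{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 117--141.
\bibitem{AN} G. Alessandrini and V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 155--171.
\bibitem{AN2} G. Alessandrini and V. Nesi, \emph{Quantitative estimates on Jacobians for hybrid inverse problems}, arXiv:1501.03005.
\bibitem{Anc} A. Ancona, \emph{Some results and examples about the behavior of harmonic functions and Green's functions with respect to second order elliptic operators}, Nagoya Math. J. \textbf{165} (2002), 123--158.
\bibitem{BMN} M. Briane, G. W. Milton and V. Nesi, \emph{Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity}, Arch. Ration. Mech. Anal. \textbf{173} (2004), 133--150.
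\bibitem{Cap} Y. Capdeboscq, \emph{On a counter-example to quantitative Jacobian bounds}, J. \'Ec. polytech. Math. \textbf{2} (2015), 171--178.
\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. (2) \textbf{193} (2021), 407--538.
\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.
\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.
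\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 773--778.
\bibitem{JLS} V. Julin, T. Liimatainen and M. Salo, \emph{$p$-harmonic coordinates for H\"older metrics and applications}, Comm. Anal. Geom. \textbf{25} (2017), 395--430.
\bibitem{Lau} R. S. Laugesen, \emph{Injectivity can fail for higher-dimensional harmonic extensions}, Complex Variables Theory Appl. \textbf{28} (1996), 357--369.
\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. \textbf{153} (2000), 91--151.
\bibitem{LS} T. Liimatainen and M. Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. \textbf{21} (2014), 341--361.
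\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.
\end{thebibliography}
\end{document}
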